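\documentclass[12pt,onecolumn,journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Secure Broadcasting from Ordinary Channel Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Khisti, Tchamkerten and Wornell determined the secrecy capacity of
reversely degraded parallel channels when one message is sent to any
number of receivers. We give a short proof of their theorem, together
with their upper and lower bounds for general parallel channels.
Achievability follows from the chain rule and two applications of
Shannon's random coding theorem, the codebooks of the first application
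serving as the input letters of the second. No typical sets, special
decoder or wiretap coding theorem are needed.
\end{abstract}

\section{Introduction}

A sender who distributes a key to a group of subscribers must reach all
of them while revealing nothing to an outsider. For a single subscriber,
the best possible rate was found by Wyner~\cite{wyner} and by Csisz\'ar
and K\"orner~\cite{ck}. Khisti, Tchamkerten and Wornell~\cite{ktw} solved
the problem for any number of subscribers on parallel channels, each of
which is degraded in its own order. In their formula a receiver gains on
every channel where it is stronger than the eavesdropper, and loses
nothing on the others.

This last feature is the difficulty, since the favorable channels differ
from one receiver to the next. The proof in~\cite{ktw} uses a binned
codebook on each channel. A receiver selects its favorable channels and
looks for a message whose bins contain a jointly typical word on all of
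them. The error events of this decoder are bounded, an equivocation lemma
is proved for each channel, and the leakages are then combined.

In the present work we replace these steps by a change of input alphabet.
A new input letter is a \emph{list} of words, and to send the letter is
to send a random word from the list. If the lists have the right size,
the chain rule shows that the eavesdropper learns almost nothing about
the letter, and that each receiver loses at most the eavesdropper's
mutual information. The positive part in the capacity formula then comes
from the nonnegativity of mutual information. An ordinary random code
over the new alphabet finishes the proof. The only coding result used is
Shannon's~\cite{shannon}, and we include its short proof.

In related work, Khisti and Liu~\cite{kl} give a compact analysis of the
code of~\cite{ktw} within a superposition scheme. They keep its decoder
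and appeal to standard wiretap arguments for secrecy on each channel.
Chia and El~Gamal~\cite{ceg} recover the case of two receivers from an
inner bound that uses Marton coding and indirect decoding. Ekrem and
Ulukus~\cite{eu} extend the formula to channels ordered by the less noisy
relation.

Our ingredients have earlier sources. The lists are the bins
of~\cite{wyner,ktw}, used as a channel prefix in the sense of~\cite{ck}.
Multi-letter prefixes occur in the general formula for compound wiretap
channels~\cite{bbs}. That a large random list is nearly independent of
the channel output is a form of Wyner's soft covering
lemma~\cite{wynerci}; Hayashi~\cite{hayashi} and Hou and Kramer~\cite{hk}
explicitly regard the list as a channel input when they measure this
dependence. The two-level code is a concatenation in the sense of
Forney~\cite{forney}, and~\cite{ktw} mentions an inner wiretap code with
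an outer erasure code for fading channels. The step that we have not seen
elsewhere is to treat the list as an input letter for the \emph{intended
receivers} too, so that their decoding needs no analysis of its own.

Our notation follows~\cite{ktw}. Receivers are indexed by $i$, channels
by $j$ and time by $t$. The eavesdropper has index $e$, and $k$ stands
for either a receiver or the eavesdropper. We write $\{a\}^+=\max\{a,0\}$
and denote the binary entropy function by $h$. All alphabets are finite,
and information is measured in nats.

\section{Parallel Channels: Model}

\begin{defn}[Product Broadcast Channel]
A sender is connected to $K$ receivers and an eavesdropper by $M$
memoryless channels that act independently. Channel $j$ has input $X_j$
and transition law $p(Y_{1j},\ldots,Y_{Kj},Y_{ej}|X_j)$.
\end{defn}

\begin{defn}[Reversely Degraded Broadcast Channel]
A product broadcast channel is reversely degraded if, for each $j$, the
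$K+1$ outputs of channel $j$ can be ordered so that they form a Markov
chain starting from $X_j$. The order may depend on $j$.
\end{defn}

For a block of $n$ time steps, $\bX=(X_1^n,\ldots,X_M^n)$ denotes
everything sent, and $\bY_k=(Y_{k1}^n,\ldots,Y_{kM}^n)$ denotes
everything observed by $k$.

\section{Parallel Channels: Common Message}

\begin{defn}
\label{def:code}
A code of length $n$ and rate $R$ maps a message $W$, uniform on
$\lceil e^{nR}\rceil$ values, to $\bX$, possibly at random. Receiver $i$
forms an estimate $\hat W_i$ from $\bY_i$. The rate $R$ is achievable if
for every $\eps>0$ some code of rate $R$ satisfies
\begin{equation}
\max_i\Pr(\hat W_i\ne W)\le\eps,\qquad
\frac1nH(W|\bY_e)\ge R-\eps .
\label{eq:def}
\end{equation}
The common-message secrecy capacity $C$ is the supremum of the achievable
rates.
\end{defn}

\subsection{Main Results}

The following three statements are Lemma~1, Lemma~2 and Theorem~1
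of~\cite{ktw}. Let $\cP$ be the set of product broadcast channels that
have the same marginals $p(Y_{kj}|X_j)$ as the given one.

\begin{lemma}[Upper Bound]
\label{lem:upper}
Every product broadcast channel satisfies
\begin{equation}
C\le\min_{\cP}\ \max_{\prod_jp(X_j)}\ \min_{1\le i\le K}\
\sum_{j=1}^MI(X_j;Y_{ij}|Y_{ej}).
\label{eq:upper}
\end{equation}
\end{lemma}

\begin{lemma}[Lower Bound]
\label{lem:lower}
For every product broadcast channel and every distribution
$\prod_jp(U_j)p(X_j|U_j)$,
\begin{equation}
C\ge\min_{1\le i\le K}\sum_{j=1}^M\{I(U_j;Y_{ij})-I(U_j;Y_{ej})\}^+ .
\label{eq:lower}
\end{equation}
\end{lemma}

\begin{thm}
\label{thm:main}
Every reversely degraded broadcast channel satisfies
\begin{equation}
C=\max_{\prod_jp(X_j)}\ \min_{1\le i\le K}\
\sum_{j=1}^MI(X_j;Y_{ij}|Y_{ej}).
\label{eq:main}
\end{equation}
\end{thm}

The new argument is the proof of Lemma~\ref{lem:lower}. The proof of
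Lemma~\ref{lem:upper} is the usual converse~\cite{wyner,ktw}, arranged so
that no separate concavity lemma is required.

\subsection{Upper Bound}

The conditions~\eqref{eq:def} involve one observer at a time, so $C$ is
the same for all channels in $\cP$. Fix any one of them, and take a code
satisfying~\eqref{eq:def} with $R>0$ and $\eps\le1/2$. Let $T$ be an
independent uniform time in $\{1,\ldots,n\}$, and put $X_j=X_j(T)$ and
$Y_{kj}=Y_{kj}(T)$. For each $i$,
\begin{align}
n(R-\eps)-h(\eps)-\eps nR
&\le H(W|\bY_e)-H(W|\bY_i,\bY_e)=I(W;\bY_i|\bY_e)\label{eq:c1}\\
&\le H(\bY_i|\bY_e)-H(\bY_i|\bX,\bY_e)\label{eq:c2}\\
&\le n\sum_{j}\big[H(Y_{ij}|Y_{ej})-H(Y_{ij}|X_j,Y_{ej})\big]
\label{eq:c3}\\
&=n\sum_jI(X_j;Y_{ij}|Y_{ej}).\nonumber
\end{align}
Here~\eqref{eq:c1} uses~\eqref{eq:def} and Fano's inequality,
and~\eqref{eq:c2} uses the Markov chain $W\to\bX\to(\bY_i,\bY_e)$.
For~\eqref{eq:c3}, the chain rule and removal of conditioning give
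\[
H(\bY_i|\bY_e)\le\sum_{j,t}H(Y_{ij}(t)|Y_{ej}(t))
=n\sum_jH(Y_{ij}|Y_{ej},T)\le n\sum_jH(Y_{ij}|Y_{ej}),
\]
while $H(\bY_i|\bX,\bY_e)=n\sum_jH(Y_{ij}|X_j,Y_{ej})$ because the
channels are memoryless and independent. The final sum depends on the
code only through the marginals $p(X_j)$, which are the same for all $i$.
Divide by $n$, minimize over $i$, bound the result by its maximum over
these marginals, and let $\eps\to0$. This proves~\eqref{eq:upper}.

\subsection{Lower Bound}

We use one fact about random codebooks twice. The first time, the
codebook carries the information and the index of the word is noise. The
second time, the index is the message. Part~(a) of the fact is the chain
rule and part~(b) is Shannon's theorem; both are proved in the Appendix.

\begin{fact}
\label{fact:shannon}
Fix a distribution $p(X,Y)$ and a real number $\rho$. Let $\cC$ be a list
of $\lceil e^{n\rho}\rceil$ words of length $n$, all letters being drawn
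independently from $p(X)$. Choose an independent uniform index $J$, send
the $J$th word through the memoryless channel $p(Y|X)$, and call the
output $Y^n$. Then
\begin{enumerate}
\item[(a)] $I(\cC;Y^n)+I(J;Y^n|\cC)=nI(X;Y)$;
\item[(b)] if $\rho<I(X;Y)$, then $H(J|\cC,Y^n)\to0$ as $n\to\infty$.
\end{enumerate}
\end{fact}

It suffices to prove Lemma~\ref{lem:lower} with $U_j=X_j$, since the
encoder can simulate $p(X_j|U_j)$ and we may count it as part of channel
$j$. Fix $p(X_1),\ldots,p(X_M)$, a number $\delta>0$, and a rate
\[
0<R<\min_i\sum_j\{I(X_j;Y_{ij})-I(X_j;Y_{ej})\}^+ .
\]
(If the minimum is zero, there is nothing to prove.)

\subsubsection{Lists as Input Letters}

Independently for each $j$, let $V_j$ be a random list of
\[
L_j=\big\lceil e^{n(I(X_j;Y_{ej})-\delta)}\big\rceil
\]
words with i.i.d.\ $p(X_j)$ letters. Send on channel $j$ the word of
$V_j$ with an independent uniform index $J_j$. Once $n\delta\ge\ln2$, we
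have $nI(X_j;Y_{ej})-n\delta\le\ln L_j\le nI(X_j;Y_{ej})$. By
Fact~\ref{fact:shannon}(a), for every observer $k$,
\begin{equation}
I(V_j;Y_{kj}^n)=nI(X_j;Y_{kj})-\ln L_j+H(J_j|V_j,Y_{kj}^n).
\label{eq:key}
\end{equation}
For a receiver, the last term and the left side are both nonnegative. For
the eavesdropper, the last term tends to zero by
Fact~\ref{fact:shannon}(b). We can therefore fix an $n$ such that, for
all $i$ and $j$,
\begin{equation}
I(V_j;Y_{ij}^n)\ge n\{I(X_j;Y_{ij})-I(X_j;Y_{ej})\}^+,
\qquad I(V_j;Y_{ej}^n)\le2n\delta .
\label{eq:each}
\end{equation}
Put $V=(V_1,\ldots,V_M)$. Mutual information adds over the independent
channels, so
\begin{equation}
I(V;\bY_i)>nR\quad\text{for all }i,\qquad I(V;\bY_e)\le2Mn\delta .
\label{eq:sum}
\end{equation}

\subsubsection{Codebook Generation and Encoding}

Regard $V\to(\bY_1,\ldots,\bY_K,\bY_e)$ as one use of a new memoryless
channel with finite alphabets. The sender realizes each use in $n$ time
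steps, drawing fresh private indices $J_1,\ldots,J_M$. Let $\cC$ be a
random codebook for this channel, with $\lceil e^{mnR}\rceil$ words of
$m$ i.i.d.\ $p(V)$ letters each. The message $W$ is sent as the $W$th
word. This is a code of length $mn$ and rate $R$ for the original
channel.

\subsubsection{Error Probability and Secrecy}

Apply Fact~\ref{fact:shannon} to the new channel, with block length $m$
and $\rho=nR$. In view of~\eqref{eq:sum}, part~(b) gives
$H(W|\cC,\bY_i^m)\to0$ as $m\to\infty$ for each $i$, and part~(a) gives
$I(W;\bY_e^m|\cC)\le2Mmn\delta$. For large $m$, then,
\begin{equation}
\sum_{i=1}^KH(W|\cC,\bY_i^m)+\frac1{mn}I(W;\bY_e^m|\cC)
\le(2M+1)\delta=:\eps .
\label{eq:avg}
\end{equation}
The left side is an average over codebooks. Fix a codebook for which the
sum, and hence each of its terms, is at most $\eps$. The equivocation
rate of this code is at least $R-\eps$. If receiver $i$ outputs the most
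probable message, whose posterior probability we call $q$, then
\[
\Pr(\hat W_i\ne W)=E[1-q]\le E[-\ln q]\le H(W|\bY_i^m)\le\eps .
\]
Since $\delta$ is arbitrary, $R$ is achievable. This proves
Lemma~\ref{lem:lower}.

\subsection{Capacity Result of Theorem~\ref{thm:main}}

On a reversely degraded channel, each pair $(i,j)$ satisfies
$X_j\to Y_{ij}\to Y_{ej}$ or $X_j\to Y_{ej}\to Y_{ij}$. In the first case
$I(X_j;Y_{ij}|Y_{ej})=I(X_j;Y_{ij})-I(X_j;Y_{ej})$. In the second,
$I(X_j;Y_{ij}|Y_{ej})=0$ and $I(X_j;Y_{ij})\le I(X_j;Y_{ej})$. Thus
\[
I(X_j;Y_{ij}|Y_{ej})=\{I(X_j;Y_{ij})-I(X_j;Y_{ej})\}^+
\]
in both cases. Lemma~\ref{lem:upper}, evaluated at the given channel, and
Lemma~\ref{lem:lower} with $U_j=X_j$ now give~\eqref{eq:main}.

\begin{remark}
As in~\cite{ktw}, stochastically degraded channels are covered too: apply
the theorem to a physically degraded member of $\cP$.
\end{remark}

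\subsection{Why a Single Codebook Suffices}

It is observed in~\cite{ktw} that a single binned codebook spanning all
the channels is in general suboptimal. With independent inputs it gives
the rate $\min_i\sum_j[I(X_j;Y_{ij})-I(X_j;Y_{ej})]$, in which a receiver
is penalized on every channel where it is weaker than the eavesdropper.
Over the alphabet of lists this penalty disappears.
Identity~\eqref{eq:key} lowers each observer's mutual information by at
most $\ln L_j$, and cannot take it below zero. The eavesdropper is left
with almost nothing, so the outer codebook needs no bins.

This is where the proof saves over the earlier ones. A soft covering
lemma~\cite{hayashi,hk} could shorten the secrecy analysis
in~\cite{ktw,kl}, but the decoder that searches through bins on a
selected set of channels would still have to be analyzed. Here
\eqref{eq:key} does the work of both, and the selected sets never appear.

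\section{Conclusion}

The common-message secrecy capacity of reversely degraded parallel
channels has been derived from ordinary random coding, by letting the
codebooks of one random code be the letters of another. Secrecy is in the
normalized sense of Definition~\ref{def:code}, as in the original
theorem. The two levels of coding are not designed to give a short block
length. We have not revisited the results of~\cite{ktw} on independent
messages or on Gaussian and fading channels.

\appendix[Proof of Fact~\ref{fact:shannon}]

Denote the words by $X_1^n,\ldots,X_N^n$, where
$N=\lceil e^{n\rho}\rceil$. The transmitted word and the output,
$(X_J^n,Y^n)$, form $n$ independent copies of $(X,Y)$.

(a) The word $X_J^n$ is a function of $(\cC,J)$, and the output depends
on $(\cC,J)$ only through it. Hence
$I(\cC,J;Y^n)=I(X_J^n;Y^n)=nI(X;Y)$, and the chain rule gives the claim.

(b) Random coding bounds on the equivocation are
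classical~\cite{fm}; the Jensen step below is the one used for soft
covering in~\cite{hk}. Put $r_l=p(Y^n|X_l^n)/p(Y^n)$, where $p(y^n)$ is
the i.i.d.\ output law. By Bayes' rule, index $l$ has posterior
probability $r_l/(r_1+\cdots+r_N)$ given $(\cC,Y^n)$. Given
$(J,X_J^n,Y^n)$, the other words keep their original law, so each $r_l$
with $l\ne J$ has conditional mean $1$. As $N-1\le e^{n\rho}$, Jensen's
inequality gives
\[
H(J|\cC,Y^n)=E\ln\Big(1+\sum_{l\ne J}\frac{r_l}{r_J}\Big)
\le E\ln\Big(1+\frac{e^{n\rho}}{r_J}\Big).
\]
For $0<s\le1$ and $u\ge0$ we have
$\ln(1+u)\le s^{-1}\ln(1+u^s)\le u^s/s$. Since $r_J$ is a product of $n$
i.i.d.\ factors,
\[
H(J|\cC,Y^n)\le\frac{g(s)^n}{s},\qquad
g(s)=e^{s\rho}\,E\bigg[\Big(\frac{p(Y)}{p(Y|X)}\Big)^{s}\bigg].
\]
Now $g(0)=1$ and $g'(0)=\rho-I(X;Y)<0$. So $g(s)<1$ for some
$s\in(0,1]$, and the bound tends to zero.

\end{document}
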